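\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\Oo{{\cal O}}
\def\Rr{{\cal R}_\omega}
\def\Ww{{\cal W}}
\def\Dd{{\cal D}}
\def\Ee{{\cal E}}
\def\tH{\widetilde H}
\def\capa{\operatorname{cap}}
\def\supp{\operatorname{supp}}
\def\osc{\operatorname{osc}}
\begin{document}
\title{Polarizators of Rough Regions\\ and the Algebraic Structure of Diamond Algebras\\ for Quantum Fields on Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
We determine the range of validity of Verch's structure theorem for the local von Neumann algebras of the Klein-Gordon field on a globally hyperbolic spacetime. For a diamond with an arbitrary open, relatively compact base $G$, we give necessary and sufficient conditions for local primarity and for Haag-duality in terms of Wiener's criterion on $\partial G$. The two properties hold together precisely when $\partial G$ has zero capacity. We then prove, with no assumption on the boundary, that a diamond algebra which is a factor is the hyperfinite factor of type ${\rm III}_1$, unless it is the global algebra. Factoriality cannot be omitted: there is a bounded, causally complete diamond in Minkowski spacetime which satisfies Haag-duality and whose algebra is of type I. The proofs use only the local topology of the two-point function, so the results extend beyond Hadamard states.}

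\section{Introduction}

This paper investigates how a local von Neumann algebra depends on the boundary of its localization region. Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime, and consider the quantized scalar field obeying
\begin{equation}\label{KG}
(\nabla^a\nabla_a+r)\varphi=0
\end{equation}
with a smooth real function $r$. An open subset $G$ of a Cauchy-surface $\Sigma$ is the base of a diamond $\Oo_G={\rm int}\,D(G)$, and a state $\omega$ assigns to it a von Neumann algebra $\Rr(\Oo_G)$.

For quasifree Hadamard states, Verch \cite[Thm.~3.6]{V} proved that $\Rr(\Oo_G)$ is an outer regular factor, that it is hyperfinite of type ${\rm III}_1$ if $\Oo_G$ has a non-void causal complement, and that Haag-duality holds if $\omega$ is pure. He assumed that $\overline G$ is compact and that $\partial G$ lies in finitely many smooth surfaces. The corresponding theory for the Minkowski vacuum goes back to Araki \cite{A1,A2}, who also observed that duality cannot hold for all open regions (see the account in \cite{GP}). Junker and Schrohe \cite{JS} extended primarity, local definiteness and duality to adiabatic states. Galanda and Sangaletti \cite{GS} recently obtained a relative form of duality for thermal states in Minkowski spacetime. To our knowledge, all these results rely on regularity of the boundary. The same is true of the usual derivation of the ${\rm III}_1$-property, which takes a scaling limit at a point where the region resembles a wedge \cite{F,V,W}.

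One would like the conclusions of Verch's theorem to hold for every causally complete diamond. We show that each of the three main conclusions can fail, and we find what replaces them. Thinness and capacity below refer to the Sobolev space $H^{1/2}$ on $\Sigma$. For relatively compact $G$, and up to a subset of $\partial G$ of zero capacity, primarity holds if and only if $G$ is thin at every boundary point. Duality holds if and only if neither $G$ nor its exterior is thin at any boundary point. Hence both hold exactly when $\partial G$ has zero capacity. This includes all boundaries of $\sigma$-finite area and excludes all boundaries of Hausdorff dimension greater than two.

The main difficulty lies in the type. We prove that {\it every} diamond algebra which is a factor, other than the global algebra, is hyperfinite of type ${\rm III}_1$. No wedge-like boundary point is assumed to exist. Instead we show that the essential spectrum of the polarizator accumulates at zero. This is a property of the topology of the one-particle space alone, and Verch identified that topology by means of his relative continuity theorem \cite[Thm.~2.2, Prop.~3.5]{V}.

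Section 2 contains the two tools: a spectral criterion for the type, and an estimate for cutting $H^{1/2}$-functions along an arbitrary measurable set. Sections 3.1 and 3.2 collect the required potential theory and field theory. Section 3.3 applies the tools to the polarizator of a diamond. The main result, Theorem \ref{main}, is stated and proved in Section 3.4. Two elementary Sobolev estimates are deferred to the Appendix.

\section{Polarizators and Cut-Off Functions}

\subsection{The Type of a Quasifree Factor}

Let $(K,\mu)$ be a separable real Hilbert space. Let $\sigma$ be an antisymmetric, possibly degenerate, bilinear form with $|\sigma(x,y)|\le2\|x\|_\mu\|y\|_\mu$. The {\it polarizator} $R$ is defined by $\sigma(x,y)=2\mu(x,Ry)$. It is a skew-adjoint contraction, with polar decomposition $R=U|R|$. We write $\Ww(K)$ for the von Neumann algebra generated by the Weyl operators in the GNS-representation of the quasifree state $W(x)\mapsto e^{-\mu(x,x)/2}$.

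A decomposition of $K$ which is orthogonal for both $\mu$ and $\sigma$ factorizes this state. With $K_0=\ker R$ and $K_1=K\ominus K_0$ we therefore have
\begin{equation}\label{dec}
\Ww(K)\cong\Ww(K_0)\otimes\Ww(K_1).
\end{equation}
The algebra $\Ww(K_0)$ is abelian, and $\Ww(K_1)$ is a factor \cite{A1}. This factor is injective, hence hyperfinite, because Weyl algebras are nuclear. The next proposition belongs to the classical theory of such factors \cite{A1,AW,FG}. We give a proof of the form we need.

\begin{Proposition}\label{type}
(a) If $1-|R|$ is of trace class on $K_1$, then $\Ww(K_1)$ is of type {\rm I}.

(b) If the essential spectrum of $|R|$ contains positive numbers tending to $0$, then $\Ww(K_1)$ is the hyperfinite factor of type ${\rm III}_1$.
\end{Proposition}

\noindent{\it Proof.} On $K_1$, the operator $U$ is a complex structure commuting with $|R|$. A complex line on which $|R|=s$ describes an oscillator in the Gibbs state with eigenvalues $(1-\lambda)\lambda^k$, $k\ge0$, where $\lambda=(1-s)/(1+s)$.

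(a) Here $\Ww(K_1)$ is a tensor product of such oscillators with $\sum_n\lambda_n<\infty$. This is a factor of type I \cite{AW}.

(b) Let $s\in(0,1)$ lie in the essential spectrum, and let $L$ be the spectral subspace of $|R|$ for $[s/2,1]$. Regard $L$ as a complex Hilbert space by means of $U$ and the purification $\tilde\mu=\mu(\cdot,|R|\cdot)$. On $L$ we have $\mu=\tilde\mu(\cdot,T\cdot)$, where $T=|R|^{-1}\ge1$ is bounded. Choose orthonormal vectors $f_n$ with $\|(T-s^{-1})f_n\|\le2^{-n}$, let $\Pi$ project onto their span, and put
\[
T'=s^{-1}\Pi+(1-\Pi)T(1-\Pi)\ge1 .
\]
Then $T-T'=(T-s^{-1})\Pi+\Pi(T-s^{-1})(1-\Pi)$ is of trace class.

By \cite{AY}, two quasifree states inducing the same topology are quasiequivalent if the square roots of the operators representing their two-point functions differ by a Hilbert-Schmidt operator. By the Powers-St{\o}rmer inequality \cite{PS}, it suffices that the operators themselves differ by a trace class operator. We may thus replace $\mu$ on $L$ by $\tilde\mu(\cdot,T'\cdot)$ without changing $\Ww(L)$.

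After this replacement, the lines $\CC f_n$ split off an infinite tensor power of one Gibbs state. This is the Powers factor ${\cal P}_\lambda$ with $\lambda=(1-s)/(1+s)$ \cite{AW}. Since ${\cal P}_\lambda\cong{\cal P}_\lambda\otimes{\cal P}_\lambda$, we get $\Ww(K_1)\cong\Ww(K_1)\otimes{\cal P}_\lambda$. Hence $\lambda$ lies in Connes' invariant $S(\Ww(K_1))$, whose non-zero part is a closed subgroup of $\RR_+$ \cite{C}. As $s\to0$ we have $\lambda\to1$ with $\lambda\ne1$, so this subgroup is all of $\RR_+$. The hyperfinite ${\rm III}_1$ factor is unique by \cite{H}. $\Box$

\subsection{Cutting along a Measurable Set}

All functions are real-valued. We write $\|u\|_s^2=\langle u,(1-\Delta)^su\rangle$ on $\RR^3$, and
\[
[u]_B^2=\int_B\!\int_B\frac{|u(x)-u(y)|^2}{|x-y|^4}\,dx\,dy,\qquad[u]=[u]_{\RR^3}.
\]
The norm $\|u\|_{1/2}$ is equivalent to $\|u\|_{L^2}+[u]$. Truncation does not increase $[u]$, and $[uv]\le\|u\|_{L^\infty}[v]+\|v\|_{L^\infty}[u]$. We shall use the following fact of Bourgain, Brezis and Mironescu \cite{B}:
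\begin{equation}\label{BBM}
\text{if $B$ is a cube and $[\chi_E]_B<\infty$, then $\chi_E$ is a.e.\ constant on $B$.}
\end{equation}

Let $Q_0=[0,1)^3$. A {\it dyadic cube} is a set $Q=x_Q+\ell(Q)Q_0$ with $\ell(Q)=2^{-k}$, $k\ge0$, and $x_Q\in2^{-k}{\bf Z}^3$. Its concentric dilates are denoted by $nQ$, and its parent, if $\ell(Q)<1$, by $\hat Q$. Its {\it neighbours} are the $343$ dyadic cubes of the same size which make up $7Q$.

For a measurable set $E\subset\RR^3$, put $\theta(x,\rho)=|E\cap B(x,\rho)|/|B(x,\rho)|$. We call $Q$ {\it mixed} if $\frac14\le\theta(x,\rho)\le\frac34$ for some $x\in\overline Q$ and some $\rho\in[\ell(Q),2\ell(Q)]$. In that case
\begin{equation}\label{mixed}
|5Q\cap E|\ge\ell(Q)^3,\qquad|5Q\setminus E|\ge\ell(Q)^3 .
\end{equation}
Write $E_Q=\{y:x_Q+\ell(Q)y\in E\}$. Fix a smooth function $\psi$ with $0\le\psi\le1$, equal to $1$ on $5Q_0$ and supported in the interior of $7Q_0$. In this subsection and in the Appendix, $C$ denotes absolute constants.

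\begin{Theorem}\label{cut}
Suppose that $\chi_E$ is not a.e.\ constant on $Q_0$. Let $\phi\in C_0^\infty(\RR^3)$ equal $1$ on $7Q_0$. Suppose that $\phi$ is the $H^{1/2}$-limit of functions $u_j$ with $\supp u_j\subset\supp\phi$ and $\chi_Eu_j\in H^{1/2}$.

Then for each $\epsilon\in(0,1)$ there are arbitrarily small mixed cubes $Q$ meeting $\supp\phi$ for which there is a function $u$ with $0\le u\le\psi$ and
\begin{equation}\label{cutest}
\|u-\psi\|_{1/2}^2\le C\epsilon,\qquad\|\chi_{E_Q}u\|_{1/2}^2\le C/\epsilon .
\end{equation}
\end{Theorem}

\noindent{\it Remarks.} (i) The hypothesis contains no bound on $\|\chi_Eu_j\|_{1/2}$. The conclusion provides one which is uniform along a sequence of scales.

(ii) The proof treats the dyadic tree as an electrical network, and (\ref{rec}) is the usual series and parallel law \cite{LP}. Step 1 is a discrete analogue of deriving a Hardy inequality from a power of a positive solution, as in \cite{An}.

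\medskip\noindent{\it Proof.} Put $t=10^{-5}\epsilon^2$. Let $m(Q)=1$ if $Q$ is mixed, and $m(Q)=0$ otherwise.

\smallskip{\it Step 1: an inequality on the tree.} For a real function $f$ on the dyadic cubes, define
\[
\Ee_Q(f)=\sum_{P\subsetneq Q}\ell(P)^2\big(f(P)-f(\hat P)\big)^2+t\sum_{P\subset Q}m(P)\ell(P)^2f(P)^2 ,
\]
\[
\Ee(f)=\sum_{\ell(Q)=1}\Ee_Q(f),\qquad\gamma(Q)=\ell(Q)^{-2}\inf\{\Ee_Q(f):f(Q)=1\}.
\]
Taking $f=0$ on the proper subcubes of $Q$ shows that $0\le\gamma(Q)\le t+2\le3$. Minimize separately below each of the eight children of $Q$, and use $\min_a\big((a-1)^2+\gamma a^2\big)=\gamma/(1+\gamma)$. This gives
\begin{equation}\label{rec}
\gamma(Q)=t\,m(Q)+\frac14\sum_{\hat P=Q}\frac{\gamma(P)}{1+\gamma(P)} .
\end{equation}
We claim that, whenever $\Ee(f)<\infty$,
\begin{equation}\label{hardy}
\sum_{\ell(P)<1}\ell(P)^2\gamma(P)^2f(\hat P)^2\le40\,\Ee(f).
\end{equation}
For $0\le\gamma\le3$ and real $a,b$ we have
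\[
(a-b)^2+\frac\gamma2a^2\ \ge\ \frac{\gamma}{2+\gamma}\,b^2\ \ge\ \Big(\frac{\gamma}{2(1+\gamma)}+\frac{\gamma^2}{40}\Big)b^2 .
\]
Apply this with $a=f(P)$, $b=f(Q)$ and $\gamma=\gamma(P)$, multiply by $\ell(P)^2=\ell(Q)^2/4$, and sum over the children $P$ of $Q$. With $p(Q)=\ell(Q)^2\gamma(Q)f(Q)^2$, equation (\ref{rec}) yields
\begin{align*}
\frac1{40}\sum_{\hat P=Q}\ell(P)^2\gamma(P)^2f(Q)^2\le{}&\sum_{\hat P=Q}\ell(P)^2\big(f(P)-f(Q)\big)^2+\frac t2m(Q)\ell(Q)^2f(Q)^2\\
&+\frac12\Big(\sum_{\hat P=Q}p(P)-p(Q)\Big).
\end{align*}
Sum over all $Q$ with $\ell(Q)>2^{-n}$. The last terms telescope, and their sum is at most $\frac12\sum_{\ell(P)=2^{-n}}p(P)$. By the definition of $\gamma$ we have $p(P)\le\Ee_P(f)$. Hence this sum is bounded by a tail of the convergent series $\Ee(f)$, and (\ref{hardy}) follows as $n\to\infty$.

\smallskip{\it Step 2: there are arbitrarily small mixed cubes meeting $\supp\phi$ all of whose neighbours satisfy $\gamma<\epsilon$.}
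Let $u_A$ denote the mean of $u$ over $A$, and put
\[
\osc_Q(u)=\ell(Q)^{-4}\int_{9Q}\int_{9Q}|u(x)-u(y)|^2dx\,dy,\qquad S(u)=\sum_Qm(Q)\ell(Q)^2u_Q^2 .
\]
Summing a geometric series for each pair $x,y$ gives $\sum_Q\osc_Q(u)\le C[u]^2$. If $A,A'\subset9Q$ both have measure at least $\ell(Q)^3$, then
\begin{equation}\label{means}
\ell(Q)^2(u_A-u_{A'})^2\le\osc_Q(u).
\end{equation}
In particular, $f(Q)=u_Q$ satisfies $\Ee(f)\le C[u]^2+tS(u)$.

Let $u$ be one of the $u_j$, and let $a=\chi_Eu$. For mixed $Q$, take $A=5Q\cap E$ and $A'=5Q\setminus E$. Then $u_Q=(u_Q-u_A)+(a_A-a_{A'})$. By (\ref{mixed}) and (\ref{means}), $S(u)\le C([u]^2+[a]^2)<\infty$.

Suppose the assertion of Step 2 is false. Then there is $\delta\in(0,1]$ such that every mixed $Q$ with $\ell(Q)<\delta$ which meets $\supp\phi$ has a neighbour $P$ with $\gamma(P)\ge\epsilon$. For such a pair, (\ref{means}) gives
\[
\ell(Q)^2u_Q^2\le2\osc_Q(u)+2\epsilon^{-2}\ell(P)^2\gamma(P)^2u_{\hat P}^2 .
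\]
Each $P$ occurs at most $343$ times. The cubes with $\ell(Q)\ge\delta$ contribute at most $2\delta^{-1}\|u\|_{L^2}^2$ to $S(u)$. Therefore (\ref{hardy}) implies
\[
S(u)\le2\delta^{-1}\|u\|_{L^2}^2+C\epsilon^{-2}[u]^2+2\cdot343\cdot40\,\epsilon^{-2}t\,S(u).
\]
The last coefficient is less than $1/2$, and $S(u)$ is finite. So the numbers $S(u_j)$ are bounded, and Fatou's lemma gives $S(\phi)<\infty$. Thus $\sum\ell(P)^2<\infty$, where $P$ runs over the mixed cubes in $7Q_0$. By Lemma \ref{round}, $\chi_E$ agrees on $7Q_0$ with a function in $H^{1/2}$. This contradicts (\ref{BBM}).

\smallskip{\it Step 3: construction of $u$.} Take a cube $Q$ from Step 2 and rescale it to $Q_0$. This replaces $E$ by $E_Q$ and preserves $\gamma$. There is then a function $f$ on the dyadic cubes in $7Q_0$ such that $f(Q')=1$ and $\Ee_{Q'}(f)<\epsilon$ for every neighbour $Q'$ of $Q_0$. With the bump functions $\beta_P$ of the Appendix, put
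\[
w=\sum_{P\subset7Q_0,\ \ell(P)<1}|f(P)-f(\hat P)|\,\beta_P,\qquad u=\psi\cdot\big(1-\min(1,2w)\big).
\]
Lemma \ref{sum} gives $\|w\|_{1/2}^2\le C\epsilon$, which proves the first estimate in (\ref{cutest}).

Summation along the ancestors of $P$ shows that $w\ge1-f(P)$ on $P$. Hence $u$ vanishes on each cube $P$ with $f(P)\le1/2$. The mixed cubes with $f(P)>1/2$ form a family $\cal F$ satisfying
\[
\sum_{P\in\cal F}\ell(P)^2\le4\cdot343\,\epsilon/t\le C/\epsilon .
\]
The function $h$ which Lemma \ref{round} associates with $\cal F$ equals $\chi_{E_Q}$ a.e.\ on $\{u\ne0\}$. So $\chi_{E_Q}u=hu$, and the product estimate gives the second bound in (\ref{cutest}). $\Box$

\section{The Algebraic Structure of Diamond Algebras}

\subsection{Summary of Notions from Potential Theory}

For $A\subset\RR^3$, let $\capa(A)$ be the infimum of $\|u\|_{1/2}^2$ over all $u$ with $u\ge1$ a.e.\ on a neighbourhood of $A$. A set of zero capacity is {\it polar}, and ``q.e.'' means outside a polar set. The set $A$ is {\it thin} at $x$ if it satisfies Wiener's criterion
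\begin{equation}\label{wiener}
\sum_{k\ge0}4^k\capa\big(A\cap B(x,2^{-k})\big)<\infty .
\end{equation}
The points at which $A$ is not thin form a Borel set $b(A)\subset\overline A$. Polarity and thinness are local and invariant under diffeomorphisms, so they make sense on a three-dimensional manifold $\Sigma$.

For $s=\pm1/2$, let $H^s_c$ be the space of compactly supported elements of $H^s_{\rm loc}(\Sigma)$. For open $U\subset\Sigma$, let $\tH^s(U)\subset H^s_c$ consist of the $H^s$-limits of sequences in $C_0^\infty(U)$ with supports in a fixed compact subset of $\Sigma$. The Hahn-Banach theorem and a partition of unity give, for $p\in H^s_c$,
\begin{equation}\label{HB}
p\in\tH^s(U)\iff\langle p,u\rangle=0\ \text{ for all }u\in H_c^{-s}\text{ with }u|_U=0 .
\end{equation}
Elements of $H^{1/2}$ are taken to be quasicontinuous. We use the following standard results for the Bessel capacity $C_{1/2,2}$ \cite[Chs.~2, 5, 6, 10]{AH}.

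\begin{itemize}
\item[(P1)] If $u\in H^{1/2}_c$ vanishes a.e.\ on an open set $U$, then it vanishes q.e.\ on $U\cup b(U)$.
\item[(P2)] A function $u\in H^{1/2}_c$ belongs to $\tH^{1/2}(U)$ if and only if it vanishes q.e.\ outside $U$.
\item[(P3)] A non-polar Borel set contains the compact support of a positive measure $\nu\ne0$ in $H_c^{-1/2}$. Such a measure charges no polar set, and $\langle\nu,u\rangle=\int u\,d\nu$. A polar set contains the support of no non-zero element of $H_c^{\pm1/2}$.
\item[(P4)] (Choquet property.) For $A\subset\RR^3$ and $\epsilon>0$ there is an open set $N\supset\RR^3\setminus b(A)$ with $\capa(A\cap N)<\epsilon$.
\item[(P5)] Sets of $\sigma$-finite two-dimensional Hausdorff measure are polar, and polar sets have Hausdorff dimension at most $2$. For $\rho\le1$, $\capa B(x,\rho)$ is comparable to $\rho^2$. Also $\capa(A)\ge c|A|^{2/3}$, and $\capa(A)\ge c/I$ if $A$ carries a probability measure $\nu$ with $\iint|x-y|^{-2}d\nu\,d\nu\le I$. Here $c>0$ is absolute.
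\end{itemize}
By a {\it chart} we mean an open subset of $\Sigma$ identified diffeomorphically with $\RR^3$.

\begin{Lemma}\label{thin}
Let $U\subset\Sigma$ be open.

(a) If $A$ is a non-polar Borel set disjoint from $b(U)$, there are $\nu\in H_c^{-1/2}$ supported in $A$ and $u\in H_c^{1/2}$ with $u|_U=0$ such that $\langle\nu,u\rangle\ne0$.

(b) Let $V$ be a chart in which $\partial U\cap b(U)$ is polar, and let $\phi\in C_0^\infty(V)$. Then there are $w_j\to0$ in $H^{1/2}(\RR^3)$ with $0\le w_j\le1$, and $\phi_j\in C_0^\infty(U\cap V)$, such that
\begin{equation}\label{wj}
\chi_U\,\phi\,(1-w_j)=\phi_j(1-w_j)\quad\text{a.e.}
\end{equation}
Moreover, every bounded $a\in H_c^{1/2}$ which is supported in $V$ and vanishes a.e.\ outside $U$ belongs to $\tH^{1/2}(U)$.
\end{Lemma}

\noindent{\it Proof.} (a) Choose $\nu$ by (P3), with support in a chart. By (P4) there are an open set $N\supset\supp\nu$ and a function $w$ of arbitrarily small $H^{1/2}$-norm with $w=1$ a.e.\ on $U\cap N$. Let $\phi\in C_0^\infty(N)$ equal $1$ near $\supp\nu$. Then $u=\phi(1-w)$ vanishes on $U$, and $\langle\nu,u\rangle=\nu(\Sigma)-\langle\nu,w\rangle>0$ when $w$ is small enough.

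(b) We work in $V$. The set $b(U)\setminus U$ is polar, so it lies in open sets of arbitrarily small capacity. Together with (P4), this gives open sets $N_j\supset V\setminus U$ with $\capa(U\cap N_j)\to0$. Choose $w_j\to0$ with $0\le w_j\le1$ and $w_j=1$ a.e.\ on $U\cap N_j$. Choose $\phi_j\in C_0^\infty(U\cap V)$ equal to $\phi$ on $V\setminus N_j$; this is possible since $\supp\phi\setminus N_j$ is a compact subset of $U$. Then (\ref{wj}) holds.

For the last assertion, take $\phi=1$ on $\supp a$. Then $a(1-w_j)=a\phi_j(1-w_j)$ has compact support in $U$, so it belongs to $\tH^{1/2}(U)$. The functions $aw_j$ are bounded in $H^{1/2}$ and tend to $0$ in $L^2$. Thus $a$ lies in the weak closure of $\tH^{1/2}(U)$, and hence in $\tH^{1/2}(U)$. $\Box$

\subsection{The Klein-Gordon Field and States of Sobolev Class}

We adopt the conventions of \cite{V}. The spacetime is connected, and Cauchy-surfaces are smooth and spacelike. For open $G\subset\Sigma$, put $G'=\Sigma\setminus\overline G$. The causal complement of $\Oo_G$ is $\Oo_G^\perp=\Oo_{G'}$, so $\Oo_G$ is causally complete if $G={\rm int}\,\overline G$.

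The Weyl algebra of (\ref{KG}) is built on the space $\Dd_\Sigma$ of Cauchy-data, where
\[
\Dd_G=C_0^\infty(G)\oplus C_0^\infty(G),\qquad\sigma(u_0\oplus u_1,v_0\oplus v_1)=\int_\Sigma(u_0v_1-v_0u_1)\,d\eta
\]
and $d\eta$ is the induced volume measure. The algebra of $\Oo_G$ is generated by the Weyl operators of $\Dd_G$. These operators also belong to the algebra of every open $\Oo_1\subset M$ containing $G$ (\cite{D}, \cite[Sec.~3.3]{V}). For regions which are not relatively compact, $\Rr(\Oo)$ denotes the von Neumann algebra generated by the algebras of the relatively compact subregions.

\begin{Definition}
A quasifree state $\omega$ is of {\em Sobolev class} if its scalar product $\mu$ induces the $H^{1/2}\oplus H^{-1/2}$-topology on $\Dd_G$ for every open, relatively compact $G\subset\Sigma$.
\end{Definition}

By \cite[Prop.~3.5]{V}, this condition does not depend on $\Sigma$, and all quasifree Hadamard states satisfy it. So do adiabatic states of order greater than $3/2$ \cite[Sec.~4.1]{JS}. So do the purifications of the classical energy norm on a Cauchy-surface, which need not be locally quasiequivalent to Hadamard states \cite[Sec.~3.4]{V}.

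Fix such a state, and let $H$ be the $\mu$-completion of $\Dd_\Sigma$. It is separable and contains $H_c=H_c^{1/2}\oplus H_c^{-1/2}$. Let $K(G)$ be the closure of $\Dd_G$ in $H$. For compact $A\subset\Sigma$, let $K[A]$ consist of the elements of $H_c$ supported in $A$. We have
\[
K(G)\supset\tH^{1/2}(G)\oplus\tH^{-1/2}(G),
\]
with equality if $\overline G$ is compact.

Since $\mu$ dominates $\sigma$, the functional $\sigma(x,\cdot)$ is locally Sobolev-bounded for every $x\in H$. Hence the identity on $H_c$ extends to a continuous map
\[
\iota:H\to H^{1/2}_{\rm loc}\oplus H^{-1/2}_{\rm loc},\qquad\sigma(x,y)=\sigma(\iota x,y)\quad(y\in H_c).
\]
The kernel of $\iota$ is the null space of $\sigma$ on $H$. Thus $\iota$ is injective if and only if $\omega$ is primary.

For a closed subspace $L\subset H$, let $\Ww(L)$ be the algebra generated by its Weyl operators in the GNS-representation of $\omega$. It is isomorphic to the algebra so denoted in Section 2.1. By Araki's theorem \cite{A1}, the map $L\mapsto\Ww(L)$ is injective, preserves intersections, and satisfies
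\begin{equation}\label{araki}
\Ww(L_1)'\cap\Ww(L_2)=\Ww(L_1^\sigma\cap L_2),
\end{equation}
where $L_1^\sigma$ is the symplectic complement in $H$.

We have $\Rr(\Oo_G)=\Ww(K(G))$ and $\Rr(M)=\Ww(H)$. Mollification shows that $K[A]=\bigcap_{G_1\supset A}K(G_1)$, with $G_1$ open. Also, $\overline G\subset G_1$ implies $\overline{\Oo_G}\subset\Oo_{G_1}$. It follows that, for compact $A$ and $\overline G$, and with $\Oo_1$ ranging over open sets,
\begin{equation}\label{outer}
\bigcap_{\Oo_1\supset A}\Rr(\Oo_1)=\Ww(K[A]),\qquad
\bigcap_{\Oo_1\supset\overline{\Oo_G}}\Rr(\Oo_1)=\Ww(K[\overline G]).
\end{equation}
The algebra $\Rr(\Oo_G)$ is called {\it outer regular} if it equals the second intersection.

\subsection{The Polarizator of a Diamond}

\begin{Proposition}\label{spec}
Let $\omega$ be of Sobolev class, let $G\subset\Sigma$ be open, and let $R$ be the polarizator of $(K(G),\mu,\sigma)$. Suppose there is a connected open set $V\subset\Sigma$ such that $V\cap G$ and $V\setminus G$ have positive measure and $V\cap\partial G\cap b(G)$ is polar. Then the essential spectrum of $|R|$ contains positive numbers tending to $0$.
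\end{Proposition}

\noindent{\it Proof.} By connectedness, $V$ contains a point in no neighbourhood of which $\chi_G$ is a.e.\ constant. Shrink $V$ to a chart with this point in the interior of $Q_0$, and put $E=G\cap V$. Choose $\phi\in C_0^\infty(V)$ equal to $1$ on $7Q_0$. By (\ref{wj}), the functions $\phi(1-w_j)$ satisfy the hypothesis of Theorem \ref{cut}. Fix a ball $B$ containing $7Q$ for all dyadic cubes $Q$ which meet $\supp\phi$.

Suppose that $|R|$ has no essential spectrum in some interval $(0,s]$. Let $\Pi$ be its spectral projection for $[0,s]$. Then
\begin{equation}\label{gap}
R\Pi\ \text{is compact},\qquad\|(1-\Pi)x\|_\mu\le s^{-1}\|Rx\|_\mu\quad(x\in K(G)).
\end{equation}
In the rest of the proof, $C$ may depend on $\omega$, $B$ and $s$, but not on $\epsilon$ or $n$.

Fix $\epsilon\in(0,1)$. Theorem \ref{cut} supplies mixed cubes $Q_n$ with $\ell_n=\ell(Q_n)\to0$, and corresponding functions $u_n$. The rescaling
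\[
(D_nv)(x)=\ell_n^{-1}v\big((x-x_{Q_n})/\ell_n\big)
\]
preserves $[v]$ and $\|v\|_{L^3}$, and multiplies $\|v\|_{L^2}$ by $\ell_n^{1/2}$. Put $a_n=\chi_ED_nu_n$ and $\xi_n=a_n\oplus0$. By Lemma \ref{thin}(b), $\xi_n\in K(G)$. The second estimate in (\ref{cutest}) shows that the $a_n$ are bounded in $H^{1/2}$. They tend to $0$ in $L^2$, so $\xi_n\to0$ weakly. By (\ref{gap}),
\begin{equation}\label{small}
\|R\Pi\xi_n\|_\mu\to0 .
\end{equation}

For $y\in\Dd_G$ we have $\sigma(y,\xi_n)=\sigma(y,D_nu_n\oplus0)$. The first estimate in (\ref{cutest}) therefore gives
\[
\|R\xi_n\|_\mu\le\|D_nu_n\oplus0\|_\mu\le C .
\]
Let $v_n$ be the first component of $\iota(1-\Pi)\xi_n$. By (\ref{gap}) and the continuity of $\iota$, we get $[v_n]_B\le C$.

The difference $a_n-v_n$ is the first component of $\iota\Pi\xi_n$. It is an $L^2_{\rm loc}$-limit of functions in $C_0^\infty(G)$, so it vanishes a.e.\ outside $G$. For $p\in C_0^\infty(G\cap B)$, the Sobolev embedding $L^{3/2}\subset H^{-1/2}$ gives
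\[
\Big|\int(a_n-v_n)p\,d\eta\Big|=|\sigma(\Pi\xi_n,0\oplus p)|\le C\|R\Pi\xi_n\|_\mu\|p\|_{L^{3/2}} .
\]
By (\ref{small}), $\|a_n-v_n\|_{L^3(B)}\to0$.

Choose $n$ large, and put $v^\epsilon=D_n^{-1}v_n$ and $E^\epsilon=E_{Q_n}$. Since $\psi=1$ on $5Q_0$ and $\|u_n-\psi\|_{L^2}\le C\epsilon^{1/2}$, we obtain
\[
[v^\epsilon]_{5Q_0}\le C,\qquad\|v^\epsilon-\chi_{E^\epsilon}\|_{L^2(5Q_0)}\le C\epsilon^{1/2}.
\]
Now let $\epsilon\to0$. By Rellich's theorem, a subsequence of the $v^\epsilon$ converges in $L^2(5Q_0)$ to a function $v$, and $[v]_{5Q_0}<\infty$ by Fatou's lemma. The $\chi_{E^\epsilon}$ have the same limit, so $v$ is a characteristic function. By (\ref{mixed}), it takes each of the values $0$ and $1$ on a set of measure at least $1$. This contradicts (\ref{BBM}). $\Box$

\subsection{Local Definiteness, Local Primarity, Haag-Duality and Type}

\begin{Theorem}\label{main}
Let $\omega$ be a quasifree Hadamard state of the Klein-Gordon field on $(M,g)$, or more generally a quasifree state of Sobolev class. Let $G$ be a non-void open subset of a Cauchy-surface $\Sigma$, and let $\Oo=\Oo_G$. In (b), (c) and (d), assume that $\overline G$ is compact.

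\smallskip\noindent(a) For compact $A\subset\Sigma$, one has $\bigcap_{\Oo_1\supset A}\Rr(\Oo_1)=\CC\cdot1$ if and only if $A$ is polar.

\smallskip\noindent(b) $\Rr(\Oo)$ is a factor if and only if $G$ is thin at q.e.\ point of $\partial G$.

\smallskip\noindent(c) $\Rr(\Oo)$ is outer regular if and only if, at q.e.\ point of $\partial G$, neither $G$ nor $G'$ is thin. If $\omega$ is primary, this is also equivalent to
\begin{equation}\label{dual}
\Rr(\Oo^\perp)'\cap\Rr(M)=\Rr(\Oo),
\end{equation}
which for pure $\omega$ is Haag-duality.

\smallskip\noindent(d) $\Rr(\Oo)$ is an outer regular factor if and only if $\partial G$ is polar. For pure $\omega$, the same condition is necessary and sufficient for primarity and Haag-duality to hold together.

\smallskip\noindent(e) If $\Sigma\setminus G$ is polar, then $\Rr(\Oo)=\Rr(M)$. In every other case in which $\Rr(\Oo)$ is a factor, it is the hyperfinite factor of type ${\rm III}_1$. More generally, whenever $G$ satisfies the local hypothesis of Proposition \ref{spec}, $\Rr(\Oo)$ is the tensor product of an abelian algebra with this factor.

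\smallskip\noindent(f) Factoriality cannot be omitted in the second assertion of (e). For $r=1$ on Minkowski spacetime, there is a bounded, causally complete diamond $\Oo$ such that $\Rr(\Oo)$ is of type {\rm I} for every quasifree Hadamard state, and satisfies Haag-duality for every pure one.
\end{Theorem}

\noindent{\it Remarks.} (i) By (P5), the boundary of a regular diamond in the sense of \cite{V} is polar. So is the boundary of any Lipschitz domain. If $\partial G$ is polar and $\Oo^\perp\neq\emptyset$, the last assertion of (e) applies to both $G$ and $G'$.

(ii) The Sobolev space questions behind (b) and (c) have been studied for their own sake. Chandler-Wilde, Hewett and Moiola \cite{CHM} investigate, for rough open sets, the spaces which occur below and give counterexamples to their coincidence. Thinness criteria for such approximation problems are classical \cite[Ch.~11]{AH}. Parts (a)--(d) apply that circle of ideas to the field algebras. Parts (e) and (f) need the additional arguments of this paper.

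\medskip\noindent{\it Proof.} (a) By (\ref{outer}), the intersection is trivial exactly when $K[A]=0$. By (P3), this means that $A$ is polar.

\medskip(b) By (\ref{araki}), the centre of $\Rr(\Oo)$ corresponds to the elements $x\in K(G)$ with $\iota x|_G=0$.

Suppose that $\partial G\cap b(G)$ is not polar, and take a measure $\nu$ on it as in (P3). By (P1), $\nu$ annihilates every $u\in H_c^{1/2}$ which vanishes on $G$. Thus $\nu\in\tH^{-1/2}(G)$ by (\ref{HB}). Since $\nu|_G=0$, the non-zero vector $0\oplus\nu$ is central. This argument does not use compactness of $\overline G$.

Conversely, let $\partial G\cap b(G)$ be polar, and let $u\oplus p\in K(G)$ vanish on $G$. The function $u$ also vanishes a.e.\ outside $G$, so $u=0$. For a test function $\phi$ in a chart, (\ref{wj}) gives
\[
\phi(1-w_j)=\phi_j(1-w_j)+(1-\chi_G)\phi(1-w_j).
\]
The first summand has compact support in $G$, so $p$ annihilates it. The second vanishes on $G$, so $p$ annihilates it by (\ref{HB}). In the limit, $\langle p,\phi\rangle=0$. Hence $p=0$.

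\medskip(c) By (\ref{outer}), outer regularity means $K(G)=K[\overline G]$. If $\omega$ is primary, $\iota$ is injective, and so
\[
K(G')^\sigma=\{x\in H:\iota x|_{G'}=0\}=K[\overline G].
\]
By (\ref{araki}), equation (\ref{dual}) then also means $K(G)=K[\overline G]$. It remains to decide when this equality holds.

Suppose that q.e.\ point of $\partial G$ lies in $b(G)\cap b(G')$, and let $u\oplus p\in K[\overline G]$. By (P1), $u$ vanishes q.e.\ on $G'\cup b(G')$, hence q.e.\ outside $G$. So $u\in\tH^{1/2}(G)$ by (P2). In the same way, each $v\in H_c^{1/2}$ which vanishes on $G$ belongs to $\tH^{1/2}(G')$, and is therefore annihilated by $p$. By (\ref{HB}), $p\in\tH^{-1/2}(G)$. Thus $K(G)=K[\overline G]$.

Suppose next that $\partial G\setminus b(G')$ is not polar. Lemma \ref{thin}(a), applied to $U=G'$, gives $u$ supported in $\overline G$ and $\nu$ supported in $\partial G$ with $\langle\nu,u\rangle\ne0$. By (\ref{HB}), $u\oplus0\in K[\overline G]\setminus K(G)$. Finally, if $\partial G\setminus b(G)$ is not polar, the lemma applied to $U=G$ gives a $\nu$ with $0\oplus\nu\in K[\overline G]\setminus K(G)$.

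\medskip(d) The conditions in (b) and (c) are vacuous when $\partial G$ is polar. If both hold, $\partial G$ is the union of the polar sets $\partial G\cap b(G)$ and $\partial G\setminus b(G)$.

\medskip(e) If $\Sigma\setminus G$ is polar, (P3) and (\ref{HB}) give $\tH^{\pm1/2}(G)=H_c^{\pm1/2}$. Hence $K(G)=H$. The last assertion of (e) follows from (\ref{dec}) and Propositions \ref{type}(b) and \ref{spec}.

Now let $\Rr(\Oo)$ be a factor, and let $\Sigma\setminus G$ be non-polar. By the first half of the proof of (b), $\partial G\cap b(G)$ is polar. If $\Sigma\setminus G$ had measure zero, (P5) would give $b(G)=\Sigma$. Then $\Sigma\setminus G=\partial G\cap b(G)$ would be polar, contrary to assumption. So Proposition \ref{spec} applies with $V=\Sigma$, and the abelian tensor factor is trivial.

\medskip(f) Let $\Sigma=\RR^3$ be the time-zero plane. We construct sets $V_0,V_1,\dots$ which will be assigned alternately to $G'$ and $G$. Put $V_0=\{|x|>1\}$. Each further $V_n$ will be a finite union of open balls. All these balls will have mutually disjoint closures inside the open unit ball.

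Suppose that $V_0,\dots,V_{n-1}$ have been chosen. Their complement $A_n$ is a compact domain with smooth boundary. Choose $\rho_n\le2^{-n}$ so small that $A_n$ fills at least a third of $B(x,\rho_n)$ for every $x\in A_n$. Then choose a compact set $N\subset{\rm int}\,A_n$ with $|N\cap B(x,\rho_n)|\ge\rho_n^3$ for all $x\in A_n$.

Consider the cubes of a lattice of mesh $h$ which meet $N$. Let $V_n$ be the union of the balls of radius $\lambda h$ about their centres, where $\lambda\le1/4$. For all sufficiently small $h$, these cubes lie in a fixed compact subset of ${\rm int}\,A_n$, and $|V_n|\le C\lambda^3$. We can therefore fix $\lambda$ such that, for all these $h$,
\begin{equation}\label{HS}
\int_{V_n}\int_{\RR^3\setminus A_n}|x-y|^{-8}\,dy\,dx\le2^{-n}.
\end{equation}
Now fix such an $h$ with $h\le\lambda^2\rho_n$. For $x\in A_n$, at least $(\rho_n/h)^3$ of the balls lie in $B(x,2\rho_n)$. Normalized Lebesgue measure on these balls has energy
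\[
\iint|y-z|^{-2}d\nu\,d\nu\le C(h/\rho_n)^3\big((\lambda h)^{-2}+\rho_nh^{-3}\big)\le C\rho_n^{-2},
\]
with absolute constants. The two terms come from pairs of points in the same ball and in different balls. By (P5), there is an absolute constant $c>0$ with
\begin{equation}\label{fat}
\capa\big(V_n\cap B(x,2\rho_n)\big)\ge c\rho_n^2\qquad(x\in A_n).
\end{equation}

Put $G=V_1\cup V_3\cup\cdots$ and $F=\bigcap_nA_n$. By (\ref{fat}), neither $G$ nor $V_0\cup V_2\cup\cdots$ is thin at any point of $F$. Hence $F$ is the boundary of each of these two open sets. It follows that $G'=V_0\cup V_2\cup\cdots$ and $G={\rm int}\,\overline G$. So $\Oo_G$ is causally complete, and (c) gives Haag-duality.

By local quasiequivalence \cite[Thm.~3.6(b)]{V}, it suffices to find the type in the vacuum. There $2\mu(u\oplus p,u\oplus p)=\|u\|_{1/2}^2+\|p\|_{-1/2}^2$. Write $K(G)=X\oplus Y$ with $X=\tH^{1/2}(G)$ and $Y=\tH^{-1/2}(G)$. The polarizator maps $X$ into $Y$ and $Y$ into $X$. The annihilator of $Y$ in $H^{1/2}(\RR^3)$ is $Z=\{v:v|_G=0\}$. With orthogonal projections $\Pi_X,\Pi_Z$ in $H^{1/2}(\RR^3)$, we get for $u\in X$
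\[
2\|R(u\oplus0)\|_\mu^2=\sup_{0\neq p\in Y}\frac{\langle p,u\rangle^2}{\|p\|_{-1/2}^2}=\|u\|_{1/2}^2-\|\Pi_Zu\|_{1/2}^2 .
\]
Thus $1-|R|^2=\Pi_X\Pi_Z\Pi_X$ on $X$.

By (P1) and (P2), $C_0^\infty(G')$ is dense in $Z$. Away from the diagonal, the kernel of $(1-\Delta)^{1/2}$ is bounded by $C|x-y|^{-4}$. By (\ref{HS}), it is square integrable on $G\times G'$. Since $X$ and $Z$ embed continuously in $L^2$, the operator $\Pi_Z\Pi_X$ is Hilbert-Schmidt. So $1-|R|^2$ is of trace class on $X$.

The operator $R$ is injective on $X$, because $X\cap Z=0$. Hence $(\ker R)^\perp=X\oplus UX$, where $U$ is the phase of $R$. As $U$ commutes with $|R|$, the operator $1-|R|$ is of trace class on $(\ker R)^\perp$. The assertion follows from (\ref{dec}) and Proposition \ref{type}(a). $\Box$

\medskip
The next two examples show that primarity and duality are independent of each other. Both are bounded, causally complete diamonds in Minkowski spacetime, and $\omega$ is any pure quasifree Hadamard state.

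\medskip\noindent{\bf Example 3.5.} Let $G$ be the product of the Koch snowflake domain with an open interval. Every small ball of radius $\rho$ centred on $\partial G$ contains balls of radius $c\rho$ in $G$ and in $G'$. Neither set is thin at any boundary point, so Haag-duality holds. The boundary has dimension $1+\log4/\log3>2$, so $\Rr(\Oo_G)$ is not a factor. Its centre is $\Ww(K[\partial G])$, which is generated by fields localized on the boundary.

\medskip\noindent{\bf Example 3.6.} Let $A\subset\RR^3$ be a compact, nowhere dense set of positive volume. Choose a bounded sequence of distinct points $x_j\notin A$ whose set of accumulation points is $A$, and put $d_j={\rm dist}(x_j,A)$. Let $G$ be the union of balls $B(x_j,\rho_j)$ with disjoint closures and $\rho_j\le2^{-j}d_j$, $j\ge1$. Then $G={\rm int}\,\overline G$, and $\partial G$ consists of $A$ and countably many spheres. At each point of $A$, the series (\ref{wiener}) for $G$ is bounded by $C\sum_j\rho_j^2/d_j^2<\infty$. Hence $\Rr(\Oo_G)$ is the hyperfinite ${\rm III}_1$ factor. Since $A$ is not polar, Haag-duality fails.

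\medskip
We conclude by noting the limits of Theorem \ref{main}. It decides primarity and duality for all diamonds with relatively compact base, and the type of all diamond factors other than the global algebra. It does not cover causally complete regions whose edge lies in no smooth spacelike Cauchy-surface. Also, when the centre is non-trivial, the factor in (\ref{dec}) can be of type I or of type ${\rm III}_1$, and we have not determined which other types occur.

\appendix
\section{Appendix: Two Sobolev Estimates}

Fix a smooth function $\beta$ with $0\le\beta\le1$, equal to $1$ on $Q_0$ and supported in $3Q_0$. For a dyadic cube $P$, put $\beta_P(x)=\beta((x-x_P)/\ell(P))$. The first lemma is a standard interpolation estimate.

\begin{Lemma}\label{sum}
For $F_k\in H^1(\RR^3)$, $k\ge0$, one has
\[
\Big\|\sum_kF_k\Big\|_{1/2}^2\le C\sum_k\big(2^k\|F_k\|_{L^2}^2+2^{-k}\|\nabla F_k\|_{L^2}^2\big),
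\]
and the series converges in $H^{1/2}$ if the right side is finite. In particular, $\|\sum_Pc_P\beta_P\|_{1/2}^2\le C\sum_P\ell(P)^2c_P^2$.
\end{Lemma}

\noindent{\it Proof.} Apply the Cauchy-Schwarz inequality to $\sum_k\hat F_k(\xi)$ with the weights $2^k+2^{-k}|\xi|^2$. Then use
\[
\sum_{k\ge0}\big(2^k+2^{-k}|\xi|^2\big)^{-1}\le C(1+|\xi|^2)^{-1/2}
\]
and integrate. For the last assertion, group the cubes by size. The supports of the $\beta_P$ of a given size have bounded overlap. $\Box$

\begin{Lemma}\label{round}
Let $E\subset\RR^3$ be measurable, and let $\cal F$ be a family of mixed cubes in $7Q_0$ with $\sum_{P\in\cal F}\ell(P)^2<\infty$. There is a function $h$ with $0\le h\le1$ and
\[
\|h\|_{1/2}^2\le C\Big(1+\sum_{P\in\cal F}\ell(P)^2\Big)
\]
which equals $\chi_E$ at a.e.\ point of $7Q_0$ lying in no mixed cube outside $\cal F$.
\end{Lemma}

\noindent{\it Proof.} Let $\Theta$ be $0$ on $[0,\frac14]$, $1$ on $[\frac34,1]$, and linear in between. For $k\ge-1$, put $h_k(x)=\Theta(\theta(x,2^{-k}))$. Then $|\nabla h_k|\le C2^k$, and $h_k\to\chi_E$ a.e.\ by Lebesgue's density theorem.

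If $\ell(P)=2^{-k}$ and $P$ is not mixed, the continuous function $\theta$ avoids $[\frac14,\frac34]$ on the connected set $\overline P\times[2^{-k},2^{1-k}]$. Hence $h_k-h_{k-1}=0$ on $P$. Define, for $k\ge0$,
\[
F_k=(h_k-h_{k-1})\max\{\beta_P:P\in{\cal F},\ \ell(P)=2^{-k}\},
\]
where an empty maximum is $0$. If $\cal F$ contains $n_k$ cubes of side $2^{-k}$, then $|F_k|\le1$, $|\nabla F_k|\le C2^k$ and $|\supp F_k|\le Cn_k2^{-3k}$.

Let $\zeta$ be a fixed test function equal to $1$ on $7Q_0$. By Lemma \ref{sum}, the function $\zeta h_{-1}+\sum_kF_k$ satisfies the required norm estimate. At a point of $7Q_0$ lying in no mixed cube outside $\cal F$, we have $F_k=h_k-h_{k-1}$ for every $k$. The series therefore telescopes to $\chi_E$ at a.e.\ such point. Truncation to $[0,1]$ gives $h$. $\Box$

\end{document}
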